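\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\db}{\bar\partial}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{\bf Unique continuation for $\bar\partial$ with Lorentz potentials:\\ the sharp exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study strong unique continuation for $|\db u|\le V|u|$ on a domain in $\C^n$, $n\ge2$. This property is known to hold for $V\in L^{2n}_{loc}$ and to fail for $V\in L^p_{loc}$, $p<2n$. We settle the problem in all the Lorentz spaces $L^{2n,q}$ in between. For vector-valued solutions the property holds if $q\le 4n$, and a single smooth map into $\C^2$ shows that it fails for every $q>4n$. For scalar solutions it holds up to $q=\infty$, with no smallness assumption. The positive results follow from scale-invariant criteria at the flat point, which require only local square integrability of $V$ elsewhere.
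\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 Mathematics Subject Classification. Primary 32W05; Secondary 35B60, 46E30.}
\footnotetext{Key words and phrases. Unique continuation, $\db$ operator, Lorentz spaces, subharmonic functions.}}

\section{Introduction}

Throughout, $\Omega$ is a domain in $\C^n$, and $u:\Omega\to\C^N$ is a map in $H^1_{loc}(\Omega)=W^{1,2}_{loc}(\Omega)$ subject to the Schr\"odinger-type inequality
\begin{equation}\label{eq}
|\db u|\le V|u|\quad\text{a.e. on }\Omega .
\end{equation}
The potential $V\ge0$ is measurable and the norms are Euclidean, so \eqref{eq} covers every system $\db u=\mathcal Vu$ whose matrix of $(0,1)$ forms satisfies $|\mathcal V|\le V$. We call $u$ \emph{flat} at $z_0\in\Omega$ if
$$\int_{|z-z_0|<r}|u|^2\,dv=O(r^m)\quad\text{as }r\to0,\ \text{ for every }m,$$
where $dv$ is Lebesgue measure. Strong unique continuation is the assertion that a solution which is flat at one point is zero.

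For bounded potentials in the plane this goes back to Bell and Lempert \cite{BL}. Pan and Zhang \cite{PZ1} proved it for $n=1$ and $V\in L^2_{loc}$; see also \cite{TH}. In \cite{PZ2} they proved it for scalar solutions of $\db u=\mathcal Vu$ with $\db$-closed $\mathcal V\in L^{2n}_{loc}$. They also treated smooth solutions of \eqref{eq} when $V\in L^p_{loc}$ with $p>2n$, and when $V\in L^{2n}_{loc}$ with $N=1$ or $n=2$. Sobolev solutions were studied further by Shi \cite{Sh} and in \cite{PZ3}. Recently Shao, Shi and Wu \cite{SSW} answered the question left open in these papers: strong unique continuation holds for $H^1_{loc}$ solutions and $V\in L^{2n}_{loc}$, for all $n$ and $N$. The functions $e^{-|z|^{-\epsilon}}$ show that no smaller Lebesgue exponent is possible.

The space $L^{2n}$ is only one of the spaces invariant under the scaling of \eqref{eq}. Recall that $V$ lies in the Lorentz space $L^{2n,q}$, $1\le q\le\infty$, if and only if
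\begin{equation}\label{lor}
\big(e^{2nj}\,|\{V>ae^j\}|\big)_{j\in\mathbb Z}\in\ell^{q/2n}
\end{equation}
for some, and then for every, $a>0$. These spaces increase strictly with $q$. We have $L^{2n,2n}=L^{2n}$, and $L^{2n,\infty}$ is weak $L^{2n}$. Our first theorem extends the result of \cite{SSW} from $q=2n$ to $q=4n$.

\begin{theorem}\label{main}
Let $n\ge2$ and $N\ge1$. Suppose $u\in H^1_{loc}(\Omega)$ satisfies \eqref{eq} with $V\in L^{2n,4n}_{loc}(\Omega)$. If $u$ is flat at a point of $\Omega$, then $u\equiv0$.
\end{theorem}

For instance, let $E_j$ occupy a fraction $j^{-\alpha}$ of the shell $\{e^{-j-1}<|z|\le e^{-j}\}$, and let $V=\sum_{j\ge1}e^j1_{E_j}$. Then $V\in L^{2n}$ only for $\alpha>1$, whereas Theorem \ref{main} applies for $\alpha>\frac12$.

One might expect every finite $q$ to be admissible, because the $L^{2n,q}$ norm of $V$ is then small on small balls. In fact $4n$ is the exact threshold.

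\begin{theorem}\label{sharp}
Let $n\ge2$. There is a map $u\in C^\infty(\C^n,\C^2)$, nonzero almost everywhere and flat at $0$, which satisfies \eqref{eq} with a compactly supported potential
$$V\in\bigcap_{q>4n}L^{2n,q}(\C^n).$$
\end{theorem}

In particular, no smallness condition on the weak $L^{2n}$ norm of $V$ implies strong unique continuation when $n,N\ge2$.

Theorem \ref{main} follows from a criterion in which $V$ need not have any local integrability beyond $L^2$. Write $B_r$ for the ball of radius $r$ centered at $0$, and put
$$\mu_V(r):=r^{2-2n}\int_{B_r}V^2\,dv .$$

\begin{theorem}\label{dini}
Let $n\ge2$, $N\ge1$, $0\le c<\frac14$ and $\overline{B_{r_0}}\subset\Omega$. Suppose $u\in H^1_{loc}(\Omega)$ satisfies
\begin{equation}\label{eqc}
|\db u|\le\Big(\frac c{|z|}+V\Big)|u|\quad\text{a.e. on }\Omega,
\end{equation}
where $0\le V\in L^2_{loc}(\Omega)$ and
\begin{equation}\label{sq}
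\int_0^{r_0}\mu_V(r)^2\,\frac{dr}r<\infty .
\end{equation}
If $u$ is flat at $0$, then $u\equiv0$.
\end{theorem}

The power $2$ in \eqref{sq} cannot be increased: we shall see that the potential of Theorem \ref{sharp} satisfies $\int_0^1\mu_V(r)^s\,dr/r<\infty$ for all $s>2$. The case $V=0$ of Theorem \ref{dini} is due to Pan and Zhang \cite{PZ2,PZ3}. As reported in \cite[Section 2]{PZ4}, Chen, Fan and Tang have shown that $\frac14$ cannot be replaced there by a larger number.

For scalar solutions much less is needed.

\begin{theorem}\label{scalar}
Let $n\ge2$, $N=1$ and $\overline{B_{r_0}}\subset\Omega$. Suppose $u\in H^1_{loc}(\Omega)$ satisfies \eqref{eq}, where $V\in L^2_{loc}(\Omega)$ and
\begin{equation}\label{ces}
\liminf_{r\to0}\frac1{|\log r|}\int_{r<|z|<r_0}\frac{V(z)}{|z|^{2n-1}}\,dv<\infty .
\end{equation}
If $u$ is flat at $0$, then $u\equiv0$. Every $V\in L^{2n,\infty}_{loc}(\Omega)$ satisfies these assumptions.
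\end{theorem}

For $n\ge2$ this contains both \cite[Theorem 1.1]{PZ2} and the result \cite[Theorem 5.1]{PZ2} on potentials $C/|z|$. Together, the theorems give a complete classification.

\begin{cor}
Let $n\ge2$, $N\ge1$ and $1\le q\le\infty$. Strong unique continuation holds for \eqref{eq} for all $V\in L^{2n,q}_{loc}$ if and only if $N=1$ or $q\le4n$.
\end{cor}

We take two ideas from \cite{PZ2}: restricting $u$ to complex lines through the flat point, and using the spectral gap of $\db$ for the weights $|z|^{-\lambda}$ with $\lambda\in\mathbb Z+\frac12$. In \cite{PZ2,PZ3,SSW} a planar uniqueness theorem is applied on each line separately. Under \eqref{sq} the restricted potential need not become small at small scales on any line, so we compare different lines instead.

Suppose $u\not\equiv0$ is flat, and put $t=-\log|z|$. The decay rate of $u$ in $t$ must pass through every large half-integer $\lambda$. Since $\log|u|$ is subharmonic up to a controlled error (Section \ref{s2}), on half of the lines this passage occurs within a common interval of length $O(\lambda)$ (Section \ref{s5}). On each such line it costs a fixed amount of the $L^2$ norm of the potential (Section \ref{s4}). Thus $\mu_V(e^{-t})$ has integral $\gtrsim1$ over that interval, and its square has integral $\gtrsim1/\lambda$. The divergence of $\sum1/\lambda$ explains \eqref{sq}. Varying the exponent of a weight to locate where the potential must be large is an idea of Wolff \cite{Wo1,Wo2}.

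The example in Section \ref{s6} follows the familiar scheme of joining solutions of increasing vanishing order; see \cite{AB,PW,Wo3}. Its new ingredient is a family of polynomials that spreads the passage from degree $k$ to degree $k+1$ over $k^{1-o(1)}$ shells.

\section{A differential inequality for $\log|u|$ and applications}\label{s2}

In this section $n\ge1$. We show that $\log|u|$ is subharmonic up to an error controlled by $V$. The underlying identity is the standard formula for the pullback of the Fubini--Study form.

\begin{pro}\label{log}
Let $u\in H^1_{loc}(\Omega)$, $u\not\equiv0$, satisfy \eqref{eq} with $V\in L^2_{loc}(\Omega)$. Then $\log|u|\in L^1_{loc}(\Omega)$, and there is a real vector field $b$ with $|b|\le V$ such that
\begin{equation}\label{lap}
\Delta\log|u|\ge2\dive b-2V^2
\end{equation}
as distributions. If $N=1$, the term $-2V^2$ may be omitted.
\end{pro}

\begin{proof}
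For $0<\epsilon\le1$ set
$$h=|u|^2+\epsilon,\qquad\varphi_\epsilon=\tfrac12\log h,\qquad a_j=\frac{\langle\partial_ju,u\rangle}h,\qquad b_j=\frac{\langle\db_ju,u\rangle}h,$$
with the Hermitian product linear in its first entry. For any smooth $u$, differentiation gives $2\partial_j\varphi_\epsilon=a_j+\bar b_j$ and
$$\db_ja_j-\partial_jb_j=\Big(\frac{|\partial_ju|^2}h-|a_j|^2\Big)-\Big(\frac{|\db_ju|^2}h-|b_j|^2\Big).$$
Both brackets are nonnegative by the Cauchy--Schwarz inequality. Regard $b^\epsilon=(b_1,\dots,b_n)$ as a vector field on $\mathbb R^{2n}$. Since $\Delta\varphi_\epsilon=2\sum_j\db_j(a_j+\bar b_j)$, we obtain
\begin{equation}\label{lape}
\Delta\varphi_\epsilon\ge2\dive b^\epsilon-2e_\epsilon,\qquad e_\epsilon:=\frac{|\db u|^2}h-|b^\epsilon|^2 .
\end{equation}
If smooth maps converge in $H^1_{loc}$ and a.e., the corresponding $\varphi_\epsilon$, $b^\epsilon$, $e_\epsilon$ converge in $L^1_{loc}$ for fixed $\epsilon$. Hence \eqref{lape} holds for the given $u$. By \eqref{eq}, $|b^\epsilon|\le V$ and $0\le e_\epsilon\le V^2$.

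Let $\Gamma$ be the fundamental solution of $\Delta$, and let $B\Subset\Omega$ be a ball. The function $w_\epsilon=2\nabla\Gamma*(1_Bb^\epsilon)-2\Gamma*(1_BV^2)$ is bounded in modulus by
\begin{equation}\label{wstar}
w^*:=2|\nabla\Gamma|*(1_BV)+2|\Gamma|*(1_BV^2)\in L^1(B).
\end{equation}
By \eqref{lape}, $\varphi_\epsilon-w_\epsilon$ agrees a.e.\ with a subharmonic function $\psi_\epsilon$ on $B$. As $\psi_\epsilon\le\varphi_1+w^*$ a.e., the sub-mean value inequality bounds the $\psi_\epsilon$ from above, locally uniformly. Such a sequence of subharmonic functions either tends to $-\infty$ locally uniformly or has a subsequence converging in $L^1_{loc}$ \cite[Theorem 4.1.9]{Ho}. Apply this with $\epsilon=1/k$. In the first case $u=0$ a.e.\ on $B$. In the second, $\log|u|\in L^1_{loc}(B)$ by monotone convergence. Since $\Omega$ is connected and $u\not\equiv0$, the second case occurs for every ball.

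As $\epsilon\to0$, $b^\epsilon$ converges a.e.\ and in $L^2_{loc}$ to a field $b$ with $|b|\le V$, and \eqref{lap} follows. If $N=1$, then $e_\epsilon=\epsilon|\db u|^2/h^2\le V^2\epsilon|u|^2/h^2$, which tends to $0$ in $L^1_{loc}$ by dominated convergence.
\end{proof}

In particular $u\ne0$ a.e., which recovers the weak unique continuation theorem of \cite{PZ1}. Moreover, by \eqref{lap}, on every ball $B\Subset\Omega$ we can write
\begin{equation}\label{dec}
\log|u|=\psi+w\ \text{ a.e.},\qquad\psi\text{ subharmonic},\qquad|w|\le w^* .
\end{equation}

We next put the slicing of \cite{PZ2} in logarithmic coordinates. Let $Z=\C/2\pi i\mathbb Z$, with coordinate $\xi=t+i\theta$ and measure $dt\,d\theta$. For an interval $I$ let $Z_I=\{\xi\in Z:t\in I\}$. Proposition \ref{log} applies equally on domains in $Z$. Let $\sigma$ be the normalized measure on $S^{2n-1}$, and put $d\nu=|z|^{-2n}dv$. Polar coordinates and the rotation invariance of $\sigma$ give, for measurable $f\ge0$,
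\begin{equation}\label{polar}
\int_{S^{2n-1}}\int_{Z_{(a,b)}}f(e^{-\xi}\zeta)\,dt\,d\theta\,d\sigma(\zeta)=c_n\int_{e^{-b}<|z|<e^{-a}}f\,d\nu .
\end{equation}

\begin{lem}\label{slice}
Let $n\ge2$ and $B_{e^{-a}}\subset\Omega$. Let $u\in H^1_{loc}(\Omega)$, $u\not\equiv0$, satisfy \eqref{eqc} with $V\in L^2_{loc}(\Omega)$, and put
$$u_\zeta(\xi)=u(e^{-\xi}\zeta),\qquad V_\zeta(\xi)=e^{-t}V(e^{-\xi}\zeta).$$
Then for a.e.\ $\zeta\in S^{2n-1}$ we have $u_\zeta\in H^1_{loc}$ and $V_\zeta\in L^2_{loc}$ on $Z_{(a,\infty)}$, and
$$u_\zeta\ne0,\qquad|\db u_\zeta|\le(c+V_\zeta)|u_\zeta|\qquad\text{a.e. on }Z_{(a,\infty)}.$$
\end{lem}

\begin{proof}
Take smooth $u_k\to u$ in $H^1_{loc}$. By \eqref{polar}, along a subsequence and for a.e.\ $\zeta$, the functions $u_k(e^{-\xi}\zeta)$ and $(\nabla u_k)(e^{-\xi}\zeta)$ converge in $L^2_{loc}(Z_{(a,\infty)})$ to the corresponding functions for $u$. So $u_\zeta\in H^1_{loc}$, and $\db u_\zeta(\xi)=-\sum_j\bar z_j\db_ju(z)$ at $z=e^{-\xi}\zeta$. Since $c/|z|+V\in L^2_{loc}$, we have $u\ne0$ a.e.\ by Proposition \ref{log}. The remaining claims follow from \eqref{polar}.
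\end{proof}

\section{Unique continuation for scalar solutions}\label{s3}

When $N=1$, the quadratic term in \eqref{lap} is absent, and it suffices to examine circular means on a single line.

\begin{proof}[Proof of Theorem \ref{scalar}]
Condition \eqref{ces} does not depend on $r_0$, so after a dilation we may assume $B_e\subset\Omega$ and $r_0=1$. Suppose $u\not\equiv0$. Summing over dyadic shells, flatness gives $\int_{B_1}|z|^{-k}|u|^2d\nu<\infty$ for all $k\in\mathbb N$. By \eqref{polar}, \eqref{ces} and Fatou's lemma, we can fix $\zeta$ as in Lemma \ref{slice}, a constant $A$ and a sequence $T_i\to\infty$ such that
\begin{equation}\label{two}
\int_{Z_{(0,\infty)}}e^{kt}|u_\zeta|^2<\infty\ \text{ for all }k,\qquad\int_{Z_{(0,T_i)}}V_\zeta\le AT_i .
\end{equation}

Let $m(t)=\frac1{2\pi}\int_0^{2\pi}\log|u_\zeta(t+i\theta)|\,d\theta$. Testing the scalar form of \eqref{lap} against functions of $t$ gives $m''\ge\beta'$, where $|\beta(t)|\le\frac1\pi\int_0^{2\pi}V_\zeta\,d\theta$. Thus $m(t)-\int_0^t\beta$ agrees a.e.\ with a convex function, and so lies above an affine one. By \eqref{two} there is $A'$ with $m\ge-A'T_i$ a.e.\ on $(T_i-1,T_i)$ for all large $i$. Jensen's inequality now gives
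$$\int_{Z_{(T_i-1,T_i)}}|u_\zeta|^2\ge2\pi e^{-2A'T_i},$$
which contradicts the first part of \eqref{two} when $k>2A'$.

Finally, let $V\in L^{2n,\infty}_{loc}$. Then $V\in L^2_{loc}$ because $2n>2$, and $\int_{B_r}V\,dv\le Cr^{2n-1}$ for $r\le r_0$. Each dyadic shell therefore contributes a bounded amount to the integral in \eqref{ces}.
\end{proof}

For radial potentials the condition \eqref{ces} is also necessary.

\begin{example}
Let $V=V(|z|)\in L^2(B_{r_0})$, and let $u(z)=\exp\big(-2\int_{|z|}^{r_0}V(s)\,ds\big)$. Then $u\in H^1(B_{r_0})$ and $|\db u|=V|u|$. If \eqref{ces} fails, then $u=O(|z|^m)$ for every $m$.
\end{example}

\section{A counting estimate along a complex line}\label{s4}

In this section we bound the number of half-integers that the decay rate of a solution on the cylinder can cross. Fix $0\le c<\frac14$ and put $\eta=(1-4c)/8$. Let $v:Z_{(-4,\infty)}\to\C^N$, $v\not\equiv0$, belong to $H^1_{loc}$ and satisfy
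\begin{equation}\label{cyl}
|\db v|\le(c+Y)|v|\ \text{ a.e.},\qquad0\le Y\in L^2_{loc}.
\end{equation}
Fix once and for all a smooth radial function $\rho\ge0$ of integral $1$, supported in the unit disc. By Proposition \ref{log},
\begin{equation}\label{sdef}
s(t):=\max_\theta\,(\rho*\log|v|)(t+i\theta),\qquad t\ge0,
\end{equation}
is finite and continuous. We call $\tau\ge0$ a \emph{contact point} for $\lambda\in\mathbb Z+\frac12$ if
\begin{equation}\label{contact}
s(t)+\lambda t\le s(\tau)+\lambda\tau+\eta|t-\tau|\qquad\text{for all }t\ge0 .
\end{equation}
All constants in this section depend at most on $c$ and $N$.

\begin{pro}\label{count}
There are constants $R\ge2$ and $C$ with the following property. For every interval $I\subset[R,\infty)$, the number of $\lambda\in\mathbb Z+\frac12$ having a contact point in $I$ is at most
$$C\int_{Z_{I^*}}Y^2,\qquad\text{where }I^*=\{t:\dist(t,I)<R+3\}.$$
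\end{pro}

We first treat a single contact point.

\begin{lem}\label{gap}
There are an integer $R\ge2$ and a constant $\epsilon_0>0$ such that every contact point $\tau\ge R$ satisfies $\int_{Z_{(\tau-R-3,\tau+R+3)}}Y^2\ge\epsilon_0$.
\end{lem}

\begin{proof}
Suppose the integral is less than $\epsilon_0\le\frac18$. The constants $C$ below do not depend on $R$ or $\epsilon_0$. Translate $\tau$ to $0$. The function $e^{(\lambda-1/2)\xi}$ is holomorphic on $Z$, so multiplying $v$ by it and by a nonzero constant preserves \eqref{cyl}. Convolution with $\rho$ fixes affine functions of $t$. We may therefore assume $\lambda=\frac12$ and $s(0)=0$. For $F=e^{t/2}v$, \eqref{contact} then gives
\begin{equation}\label{up}
\rho*\log|F|\le\eta|t|\quad\text{on }Z_{[-R,R]},
\end{equation}
with equality at some point of $\{t=0\}$. At that point $\rho*|F|^2\ge1$ by Jensen's inequality, so
\begin{equation}\label{low}
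\|F\|_{L^2(Z_{(-1,1)})}\ge C^{-1}.
\end{equation}

We claim that
\begin{equation}\label{L4}
\int_{Z_{(j,j+1)}}|F|^4\le Ce^{4\eta|j|}\qquad\text{for integers }-R\le j<R .
\end{equation}
Let $D$ be a disc of radius $3$ with center $\xi_0\in Z_{[-R,R]}$. Since $t$ is harmonic, \eqref{dec} and \eqref{wstar} give $\log|F|=\psi+w$ on $D$, with $\psi$ subharmonic and $|w|\le C+w_1+w_2$, where
$$w_1(\xi)=\int_D\frac{Y(\xi')}{|\xi-\xi'|}\,dv_{\xi'},\qquad w_2(\xi)=\int_DY(\xi')^2\log\frac6{|\xi-\xi'|}\,dv_{\xi'}.$$
Trudinger's estimate \cite[Lemma 7.13]{GT} states that $\int_D\exp\big((w_1/C\|Y\|_{L^2(D)})^2\big)\le C$. Hence $\int_De^{8w_1}\le C$. For $w_2$ we argue as Brezis and Merle \cite{BM}. Unless $Y=0$ on $D$, let $d\gamma$ be the probability measure on $D$ proportional to $Y^2dv$. Since $8\int_DY^2\le1$, Jensen's inequality gives
$$e^{8w_2(\xi)}\le\int_D\frac6{|\xi-\xi'|}\,d\gamma(\xi'),$$
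and so $\int_De^{8w_2}\le C$. Altogether $\int_De^{4|w|}\le C$. On the unit disc centered at $\xi_0$ we have $\psi\le\rho*\psi$, and therefore
$$\log|F|\le\rho*\log|F|+|w|+C\quad\text{a.e.}$$
Covering $Z_{(j,j+1)}$ by a bounded number of such discs and using \eqref{up}, we get \eqref{L4}.

Now let $\omega(t)=(e^{-2\eta|t|}-e^{-2\eta R})_+$ and $G=\omega F$. Then $G\in H^1(Z)$ has compact support. For large $R$, \eqref{low} and \eqref{L4} give
\begin{equation}\label{norms}
\|G\|_2\ge C^{-1},\qquad\|G\|_4\le C,\qquad\|F\|_{L^2(Z_{(-R,R)})}\le Ce^{\eta R}.
\end{equation}
Put $\mathcal L=\partial_t+i\partial_\theta-\frac12$, so that $\mathcal LF=2e^{t/2}\db v$. For $0<|t|<R$ we have $|\omega'|=2\eta(\omega+e^{-2\eta R})$. By \eqref{cyl} we can thus write $\mathcal LG=g_1+g_2$, with
$$|g_1|\le2(c+\eta)|G|+2\eta e^{-2\eta R}|F|\,1_{\{|t|<R\}},\qquad|g_2|\le2Y|G| .$$
The operator $\mathcal L$ multiplies $e^{iyt+im\theta}$ by $iy-m-\frac12$. The reciprocal of this symbol is bounded by $2$ and belongs to $L^4(\mathbb R\times\mathbb Z)$. Plancherel's theorem and the H\"older and Hausdorff--Young inequalities therefore yield
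$$\|G\|_2\le2\|g_1\|_2+C\|g_2\|_{4/3}\le4(c+\eta)\|G\|_2+Ce^{-\eta R}+C\epsilon_0^{1/2}\|G\|_4 .$$
As $4(c+\eta)=1-4\eta$, \eqref{norms} implies $1\le C(e^{-\eta R}+\epsilon_0^{1/2})$. This is false when $R$ is large and $\epsilon_0$ is small.
\end{proof}

\begin{proof}[Proof of Proposition \ref{count}]
Take $R$ and $\epsilon_0$ from Lemma \ref{gap}. Let $J=I\cap[a,a+1)$ with $a\in\mathbb Z$, and suppose that $J$ contains a contact point. Then $E:=\int_{Z_{J^*}}Y^2\ge\epsilon_0$, and $J^*\supset(a-2,a+3)$. Convolving \eqref{lap} with $\rho$ gives
$$\Delta(\rho*\log|v|)\ge-A\quad\text{on }Z_{(a-1,a+2)},\qquad A:=C(1+E).$$
By the three circles theorem for subharmonic functions, $s(t)+At^2/2$ is convex on $(a-1,a+2)$.

Let $\lambda<\lambda'$ have contact points $\tau,\tau'\in J$. Evaluating \eqref{contact} for each of them at the other point and adding, we get $(\lambda'-\lambda)(\tau-\tau')\le2\eta|\tau-\tau'|$. Since $\lambda'-\lambda\ge1>2\eta$, it follows that $\tau\le\tau'$. By \eqref{contact} and convexity, the one-sided derivatives of $s$ satisfy
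$$-\lambda-\eta\le s'_-(\tau)\le s'_+(\tau')+A\le-\lambda'+\eta+A .$$
Hence $\lambda'-\lambda\le A+1$, and at most $A+2$ half-integers have a contact point in $J$. Because $E\ge\epsilon_0$, we have $A+2\le CE$. The intervals $J^*$ lie in $I^*$ and have overlap at most $2R+8$, so summing over $a$ finishes the proof.
\end{proof}

\section{Unique continuation for $L^{2n,4n}$ potentials}\label{s5}

In this section we prove Theorem \ref{dini} and deduce Theorem \ref{main}. Let $u$ satisfy the assumptions of Theorem \ref{dini}, and suppose that $u$ is flat at $0$ but $u\not\equiv0$. Constants $C,C_1,C_2$ depend only on $n$, $N$ and $c$.

Replacing $u$ and $V$ by $u(\delta z)$ and $\delta V(\delta z)$ preserves \eqref{eqc} and changes $\mu_V(r)$ into $\mu_V(\delta r)$. So we may assume
\begin{equation}\label{small}
\overline{B_{e^5}}\subset\Omega,\qquad\int_{-5}^\infty\mu_V(e^{-t})^2\,dt\le\epsilon_1\le1,
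\end{equation}
where $\epsilon_1=\epsilon_1(n,N,c)$ will be chosen at the end. Since $\mu_V(r)\le e^{2n-2}\mu_V(r')$ for $r\le r'\le er$, and since $n\ge2$, we have
\begin{equation}\label{mor}
r^{2-2n}\int_{B_r}\Big(\frac c{|z|}+V\Big)^2dv\le C,\qquad0<r\le e^4 .
\end{equation}

Let $\varphi=\log|u|$. We write $B(z,r)$ for balls and $\avg$ for Lebesgue averages, and measure the size of $u$ at the scale $r=e^{-t}$ by
$$S(t):=\max_{|z|\le r}\ \avg_{B(z,r)}\varphi,\qquad t\ge-1 .$$
By Proposition \ref{log}, $S$ is finite and continuous. Fix $p=1+\frac1{2n}$.

\begin{lem}\label{osc}
Let $r=e^{-t}$.\\
1). If $t\ge-1$, then $\avg_{B_r}(\varphi-S(t))_+^p\le C$.\\
2). If $t\ge1$, $\Lambda\ge1$ and $S(t-2)\le S(t)+\Lambda$, then $\avg_{B_{3r}}|\varphi-S(t)|\le C\Lambda$.
\end{lem}

\begin{proof}
Apply \eqref{dec} to $u(r\,\cdot)$ on $B_5$ and scale back. Since $\Gamma,\nabla\Gamma\in L^p_{loc}$, Young's inequality and \eqref{mor} give $\varphi=\psi+w$ on $B_{5r}$, with $\psi$ subharmonic and $\avg_{B_{5r}}|w|^p\le C$. For a.e.\ $z\in B_r$,
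$$\varphi(z)\le\avg_{B(z,r)}\psi+w(z)\le S(t)+C+|w(z)|,$$
which proves 1).

For 2), let the maximum defining $S(t)$ be attained at $z_0$, and put $B'=B(z_0,4r)$. Then $B_{3r}\subset B'\subset B_{5r}\subset B_{e^2r}$. Averages of $\psi$ over concentric balls increase with the radius, so $\avg_{B'}\varphi\ge S(t)-C$. Part 1) at $t-2$ gives $\avg_{B'}(\varphi-S(t))_+\le\Lambda+C$. The claim follows from $|x|=2x_+-x$.
\end{proof}

By Jensen's inequality, $e^{2S(t)}\le Cr^{-2n}\int_{B_{2r}}|u|^2dv$. Flatness thus implies that $S(t)+\lambda t\to-\infty$ as $t\to\infty$, for every $\lambda$. For each positive $\lambda\in\mathbb Z+\frac12$ choose $t_\lambda$ with
$$m_\lambda:=S(t_\lambda)+\lambda t_\lambda=\max_{t\ge-1}\,(S(t)+\lambda t).$$
Since $S$ is locally bounded, $t_\lambda\to\infty$ as $\lambda\to\infty$. The next lemma is the step that ties the different lines together.

\begin{lem}\label{sync}
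There is a constant $C_1$ with the following property. For every sufficiently large $\lambda\in\mathbb Z+\frac12$ there is a measurable set $\Sigma_\lambda\subset S^{2n-1}$, $\sigma(\Sigma_\lambda)\ge\frac12$, such that for each $\zeta\in\Sigma_\lambda$ the function $u_\zeta$ has a contact point $\tau$ for $\lambda$ with
$$\tau\ge R,\qquad|\tau-t_\lambda|\le C_1\lambda .$$
\end{lem}

\begin{proof}
Discard the null set of Lemma \ref{slice}, and let $s_\zeta$ be the function \eqref{sdef} for $v=u_\zeta$. We impose three conditions on $\zeta$.

First, for integers $j\ge0$ put
$$X_j(\zeta)=\|\rho\|_\infty\int_{Z_{(j-1,j+2)}}\big(\log|u_\zeta|-S(j-1)\big)_+ .$$
For $t\in[j,j+1]$ we have $s_\zeta(t)\le S(j-1)+X_j$, and hence $s_\zeta(t)+\lambda t\le m_\lambda+2\lambda+X_j$. H\"older's inequality, \eqref{polar} and Lemma \ref{osc} part 1) give $\int X_j^p\,d\sigma\le C$. By Chebyshev's inequality,
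$$\sigma\Big\{X_j>\lambda+\frac\eta2|j-t_\lambda|\text{ for some }j\Big\}\le C\sum_{j\ge0}\Big(\lambda+\frac\eta2|j-t_\lambda|\Big)^{-p}\le C\lambda^{1-p}.$$
Outside this set,
\begin{equation}\label{c1}
s_\zeta(t)+\lambda t\le m_\lambda+4\lambda+\frac\eta2|t-t_\lambda|\qquad\text{for all }t\ge0 .
\end{equation}

Second, for large $\lambda$ we have $t_\lambda\ge1$, and maximality gives $S(t_\lambda-2)\le S(t_\lambda)+2\lambda$. By \eqref{polar} and Lemma \ref{osc} part 2),
$$\int|s_\zeta(t_\lambda)-S(t_\lambda)|\,d\sigma\le\|\rho\|_\infty\int\!\!\int_{Z_{(t_\lambda-1,t_\lambda+1)}}\big|\log|u_\zeta|-S(t_\lambda)\big|\,dt\,d\theta\,d\sigma\le C\lambda .$$
So, outside a set of measure at most $\frac14$,
\begin{equation}\label{c2}
s_\zeta(t_\lambda)+\lambda t_\lambda\ge m_\lambda-C_2\lambda .
\end{equation}

Third, each $s_\zeta$ is continuous. Hence, outside a set whose measure tends to $0$ as $\lambda\to\infty$,
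\begin{equation}\label{c3}
\max_{[0,R+1]}s_\zeta-\min_{[0,R+1]}s_\zeta<\lambda-\eta .
\end{equation}

Let $\Sigma_\lambda$ be the complement of the three exceptional sets. Its measure is at least $\frac12$ for large $\lambda$. For $\zeta\in\Sigma_\lambda$ consider the continuous function
$$g(t)=s_\zeta(t)+\lambda t-\eta|t-t_\lambda|,\qquad t\ge0 .$$
By \eqref{c1} it attains its maximum at some $\tau$, and by the triangle inequality $\tau$ is a contact point for $\lambda$. From $g(\tau)\ge g(t_\lambda)$, \eqref{c1} and \eqref{c2} we get $\frac\eta2|\tau-t_\lambda|\le(4+C_2)\lambda$. Finally, \eqref{c3} gives $g(t)<g(R+1)$ for $0\le t\le R$, so $\tau\ge R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{dini}]
Let $K$ be a positive integer so large that, for all half-integers $\lambda>K$, Lemma \ref{sync} applies and $t_\lambda\ge0$. Put $T=2C_1K+R+4\le CK$. For integers $i\ge0$ let
$$\Lambda_i=\big\{\lambda\in(\mathbb Z+\tfrac12)\cap(K,2K):\ iT\le t_\lambda<(i+1)T\big\},\qquad k_i=\#\Lambda_i .$$
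Then $\sum_ik_i=K$. If $\lambda\in\Lambda_i$ and $\zeta\in\Sigma_\lambda$, then $u_\zeta$ has a contact point for $\lambda$ in
$$I_i=[\,iT-2C_1K,\ (i+1)T+2C_1K\,]\cap[R,\infty).$$
Proposition \ref{count} therefore gives, for a.e.\ $\zeta$,
\begin{equation}\label{line}
\sum_{\lambda\in\Lambda_i}1_{\Sigma_\lambda}(\zeta)\le C\int_{Z_{I_i^*}}V_\zeta^2 .
\end{equation}
By \eqref{polar}, $\int\big(\int_{Z_{(t,t+1)}}V_\zeta^2\big)d\sigma\le C\mu_V(e^{-t})$. Moreover, $I_i^*+(-1,0)$ is contained in
$$J_i=\big((i-1)T,(i+2)T\big)\cap(-4,\infty).$$
Integrating \eqref{line} over the sphere, we obtain
$$k_i\le C\int_{J_i}\mu_V(e^{-t})\,dt .$$
Since $k_i$ is an integer, $k_i\le k_i^2$. The intervals $J_i$ have length at most $3T$ and overlap at most $3$. The Cauchy--Schwarz inequality and \eqref{small} now yield
$$K\le\sum_ik_i^2\le CT\sum_i\int_{J_i}\mu_V(e^{-t})^2\,dt\le CK\epsilon_1 .$$
The last constant depends only on $n$, $N$ and $c$. Choosing $\epsilon_1<1/C$ in \eqref{small} gives a contradiction.
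\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that the flat point is $0$ and $\overline{B_1}\subset\Omega$. Put $a=\frac18$ and $V_1=V1_{\{V>a/|z|\}}$. Then $V\le a/|z|+V_1$, and $V_1\in L^2_{loc}(\Omega)$ because $2n>2$. By \eqref{lor}, the numbers $b_j=e^{2nj}|\{z\in B_1:V>ae^j\}|$ form an $\ell^2$ sequence.

Let $e^{-i-1}<r\le e^{-i}$ with $i\ge0$. On $B_r$ the function $V_1$ vanishes unless $V>ae^i$. Hence
$$\mu_{V_1}(r)\le Ce^{(2n-2)i}\sum_{j\ge i}e^{2j}e^{-2nj}b_j=C\sum_{j\ge i}e^{-(2n-2)(j-i)}b_j .$$
By Young's inequality the right side is square summable in $i$. So $V_1$ satisfies \eqref{sq}, and Theorem \ref{dini} applies with $c=a$.
\end{proof}

Taking $0<a<\frac14-c$ in this proof shows that Theorem \ref{main} also holds for potentials $c/|z-z_0|+V$, where $z_0$ is the flat point, $c<\frac14$ and $V\in L^{2n,4n}_{loc}$.

\section{Proof of Theorem \ref{sharp}}\label{s6}

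In this section $n\ge2$, $t=-\log|z|$, and $\A_j=\{e^{-j-1}<|z|\le e^{-j}\}$ for $j\in\mathbb Z$. All polynomials are holomorphic, and constants may depend on $n$. For a smooth map $U:\C^n\to\C^2$ which is nonzero a.e., put
$$W_U=\frac{|z|\,|\db U|}{|U|},\qquad\kappa_j(U)=\int_{\A_j}\big(W_U^2+W_U^{2n+1}\big)\,d\nu .$$
Multiplying $U$ by a nonzero constant does not change the sequence $(\kappa_j)$, and dilating by an integer power of $e$ shifts it. We shall prove the following.

\begin{pro}\label{ex}
There is a map $u\in C^\infty(\C^n,\C^2)$, nonzero a.e., flat at $0$ and holomorphic for $|z|>1$, such that $\sum_j\kappa_j(u)^s<\infty$ for every $s>2$.
\end{pro}

We need three lemmas. The first passes from one polynomial to another, using the second component to keep $|U|$ from becoming too small. Let $\chi\in C^\infty(\mathbb R)$ equal $0$ for $x\le0$, equal $1$ for $x\ge1$, and equal $(1+e^{1/x-1/(1-x)})^{-1}$ in between. Put $\omega=\chi(1-\chi)$.

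\begin{lem}\label{glue}
Let $f,g$ be nonzero polynomials, $j\in\mathbb Z$ and $\ell\ge1$. With $x=(t-j)/\ell$, set
$$U=\big(f+\chi(x)(g-f),\ \omega(x)(g-f)\big).$$
Then $U$ is smooth, equals $(f,0)$ for $t\le j$, and equals $(g,0)$ for $t\ge j+\ell$. Wherever $fg\ne0$ we have $U\ne0$ and, for every $0<\epsilon\le1$,
$$W_U^2+W_U^{2n+1}\le\frac{C_\epsilon}{\ell^2}\Big(\frac{|g-f|}{\min(|f|,|g|)}\Big)^\epsilon .$$
\end{lem}

\begin{proof}
The first assertions are clear. Let $m=\min(|f|,|g|)$. Where $\chi\le\frac12$ we have $\chi\le2\omega$, so $|f|\le3|U|$. Where $\chi\ge\frac12$ we similarly have $|g|\le3|U|$. Hence, for $0<\alpha<1$,
$$4|U|\ge m+\omega|g-f|\ge m^\alpha(\omega|g-f|)^{1-\alpha}.$$
On $(0,1)$ we have $\chi'=\omega\cdot(x^{-2}+(1-x)^{-2})\le C_\alpha\omega^{1-\alpha}$, since $\omega$ vanishes to infinite order at both ends. Also $|\omega'|\le\chi'$. Therefore
$$|z||\db U|\le\ell^{-1}\chi'|g-f|\qquad\text{and}\qquad W_U\le4C_\alpha\ell^{-1}(|g-f|/m)^\alpha .$$
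Apply this with $\alpha=\epsilon/2$ and with $\alpha=\epsilon/(2n+1)$.
\end{proof}

The second lemma provides polynomials whose degrees can be raised one at a time, each step affecting only a small set of directions.

\begin{lem}\label{poly}
Let $L\ge1$ be an integer. For every sufficiently large $k$ there are homogeneous polynomials $P_0,\dots,P_{M-1}$ of degree $k$, with $M\le k$, such that the functions
$$h_i(z)=|P_i(z)|\min(1,e^i|z|),\qquad H=\max_ih_i$$
satisfy $H>0$ on $\C^n\setminus\{0\}$ and
$$\int_{\A_i}(h_i/H)^{1/L}\,d\nu\le C_L\,k^{-L/(L+1)},\qquad0\le i<M .$$
\end{lem}

\begin{proof}
Represent points of $\C\mathbb P^{n-1}$ by unit vectors, and use the chordal metric $\dist(x,y)=(1-|\langle x,y\rangle|^2)^{1/2}$. For the measure induced by $\sigma$, a ball of radius $r\le1$ has measure $r^d$, where $d=2n-2\ge2$. Define $D$, $\beta$ and $\delta_l$ by
$$D^{L+1}=\frac k{4L},\qquad(7\beta)^d=D,\qquad\delta_l=\beta^{-l}.$$
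For large $k$ we have $\beta\ge4$, and we can write $k=m_1+\dots+m_L$ with integers $m_l\ge k/(2L)=2D^{L+1}$. Since $d\ge2$, we also have $\delta_l^2\ge D^{-l}$.

For $1\le l\le L$ choose a maximal $\delta_l$-separated set $X_l\subset\C\mathbb P^{n-1}$. Every point is within $\delta_l$ of $X_l$. By comparing measures, a closed ball of radius $3\delta_{l-1}$ contains at most $(6\beta+1)^d\le D$ points of $X_l$. In particular $\#X_1\le D$.

A \emph{chain} is a tuple $Q=(x_1,\dots,x_L)$ with $x_l\in X_l$ and $\dist(x_{l-1},x_l)\le3\delta_{l-1}$ for $2\le l\le L$. There are $M\le D^L\le k$ chains. Order each $X_l$, and number the chains lexicographically from $0$ to $M-1$. Chains with the same first $l-1$ entries are then consecutive, so their numbers differ by at most $D^{L-l+1}$. If $Q$ has number $i$, put
$$P_i(z)=\prod_{l=1}^L\langle z,x_l\rangle^{m_l}.$$

Fix $z\ne0$, let $x=z/|z|$, and let $y_l$ be a point of $X_l$ nearest to $x$. Then $(y_1,\dots,y_L)$ is a chain whose polynomial does not vanish at $z$. Hence $H(z)>0$.

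Now let $Q$ have number $i$, and suppose that $\dist(x,x_L)>2\delta_L$. Let $l$ be the first index with $\dist(x,x_l)>2\delta_l$. Then
$$Q'=(x_1,\dots,x_{l-1},y_l,\dots,y_L)$$
is a chain, because $\dist(x_{l-1},y_l)\le2\delta_{l-1}+\delta_l$ when $l\ge2$. Let $i'$ be its number. For every $j$, the point $y_j$ maximizes $|\langle x,\cdot\rangle|$ on $X_j$. Therefore
$$\frac{|P_i(z)|}{|P_{i'}(z)|}\le\Big(\frac{1-4\delta_l^2}{1-\delta_l^2}\Big)^{m_l/2}\le e^{-m_l\delta_l^2}\le\exp(-2D^{L-l+1}).$$
It follows that
$$\frac{h_i(z)}{H(z)}\le\frac{h_i(z)}{h_{i'}(z)}\le\exp\big(|i-i'|-2D^{L-l+1}\big)\le e^{-D}.$$
The remaining directions, those with $\dist(x,x_L)\le2\delta_L$, have measure $(2\delta_L)^d=C_Lk^{-L/(L+1)}$. Since $h_i\le H$, and $e^{-D/L}\le1/k$ for large $k$, the lemma follows.
\end{proof}

\begin{lem}\label{step}
Let $L\ge1$ be an integer. For every sufficiently large $k$ there are homogeneous polynomials $F,G$ of degrees $k,k+1$, with $1/F,1/G\in L^1(S^{2n-1})$, and a smooth map $U:\C^n\to\C^2$, nonzero a.e., such that
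$$U=(F,0)\ \text{ for }|z|\ge1,\qquad U=(G,0)\ \text{ for }|z|\le e^{-k},\qquad\sup_j\kappa_j(U)\le k^{-1+3/L}.$$
\end{lem}

\begin{proof}
With the polynomials of Lemma \ref{poly} and coefficients $a_l$ in the unit disc, put
$$f_i=\sum_{l<i}a_le^lz_1P_l+\sum_{l\ge i}a_lP_l,\qquad0\le i\le M .$$
Then $F=f_0$ and $G=f_M$ are homogeneous of degrees $k$ and $k+1$.

Choose the $a_l$ independently and uniformly at random. For $a$ uniform in the unit disc, $w\in\C$ and $y\ne0$, we have $\mathbb E|w+ay|^{-1}\le2/|y|$. The coefficient of $a_l$ in $f_i(z)$ has modulus at least $h_l(z)|z_1|/|z|$. Integrating first in an $a_l$ for which $h_l(z)=H(z)$, we get
$$\mathbb E\,\frac{H(z)}{|f_i(z)|}\le\frac{2|z|}{|z_1|}.$$
The right side has the same finite $\nu$-integral over every $\A_j$. So we can fix the coefficients in such a way that
\begin{equation}\label{rand}
\sum_{i=0}^{M-1}\int_{\A_i}\frac H{\min(|f_i|,|f_{i+1}|)}\,d\nu\le Ck .
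\end{equation}
In particular no $f_i$ is the zero polynomial. Since $H$ is continuous and positive off the origin, homogeneity also gives $1/F,1/G\in L^1(S^{2n-1})$.

Let $g_i=f_{i+1}-f_i=a_i(e^iz_1-1)P_i$, and define
$$U=\Big(f_0+\sum_{i<M}\chi(t-i)g_i,\ \ \sum_{i<M}\omega(t-i)g_i\Big).$$
This map is smooth, and equals $(F,0)$ for $t\le0$ and $(G,0)$ for $t\ge M$. On $\A_i$, $0\le i<M$, it is the map of Lemma \ref{glue} joining $f_i$ to $f_{i+1}$, with $j=i$ and $\ell=1$. On that shell $|g_i|\le2|P_i|\le2e\,h_i$.

Take $\epsilon=1/(L+1)$, so that $\epsilon/(1-\epsilon)=1/L$. Lemma \ref{glue}, H\"older's inequality, \eqref{rand} and Lemma \ref{poly} give
\begin{align*}
\kappa_i(U)&\le C_L\Big(\int_{\A_i}\frac H{\min(|f_i|,|f_{i+1}|)}\,d\nu\Big)^\epsilon\Big(\int_{\A_i}(h_i/H)^{1/L}\,d\nu\Big)^{1-\epsilon}\\
&\le C_Lk^{\epsilon-(1-\epsilon)^2}\le C_Lk^{-1+3\epsilon}.
\end{align*}
This is at most $k^{-1+3/L}$ for large $k$. All other $\kappa_j(U)$ vanish.
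\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Apply Lemma \ref{step} with $L=L(k)$ tending to infinity sufficiently slowly. For all $k\ge k_0$ we obtain $F_k$, $G_k$ and $U_k$, with $\sup_j\kappa_j(U_k)\le k^{-1+o(1)}$ and with at most $k$ of the $\kappa_j(U_k)$ nonzero.

On $\{|z|\le e^{-k}\}$, replace $U_k$ by the map of Lemma \ref{glue} joining $G_k$ to $F_{k+1}$, with $j=k$ and a large integer $\ell=\ell_k$. Both polynomials have degree $k+1$. So $|F_{k+1}-G_k|/\min(|G_k|,|F_{k+1}|)$ is homogeneous of degree $0$, and it is integrable on the sphere. By Lemma \ref{glue} with $\epsilon=1$, each of the $\ell_k$ new shells has $\kappa_j\le C_k\ell_k^{-2}$, where $C_k$ is independent of $\ell_k$. Choose $\ell_k\ge2^kC_k$. The resulting smooth map $\tilde U_k$ equals $(F_k,0)$ for $|z|\ge1$ and $(F_{k+1},0)$ for $|z|\le e^{-k-\ell_k}$. For every $s>2$,
\begin{equation}\label{sum}
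\sum_{k\ge k_0}\sum_j\kappa_j(\tilde U_k)^s\le\sum_{k\ge k_0}\big(k^{1-s+o(1)}+2^{-k}\big)<\infty .
\end{equation}

We now join these maps. Let $r_{k_0}=c_{k_0}=1$. For $k>k_0$ let $r_k$ be an integer power of $e$, to be chosen inductively, with $r_k<e^{-(k-1)-\ell_{k-1}}r_{k-1}$. Put $c_k=c_{k-1}(r_k/r_{k-1})^k$. Define $u=(F_{k_0},0)$ for $|z|>1$, and
$$u(z)=c_k\tilde U_k(z/r_k)\qquad\text{for }r_{k+1}<|z|\le r_k .$$
By the homogeneity of $F_k$ and the choice of $c_k$, this formula remains valid slightly outside $|z|=r_k$. So $u$ is smooth on $\C^n\setminus\{0\}$. It is nonzero a.e., and $\sum_j\kappa_j(u)^s$ is the left side of \eqref{sum}.

Near $0$, the components of $\tilde U_k$ are homogeneous polynomials of degree $k+1$. Hence its real partial derivatives satisfy $|D^\alpha\tilde U_k(y)|\le C_k'|y|^{k/2}$ for $|y|\le1$ and $|\alpha|\le k/4$. For such $\alpha$, for $k>k_0$ and for $r_{k+1}<|z|\le r_k$, we get
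$$|D^\alpha u(z)|\le C_k'\,c_k\,r_k^{-3k/4}|z|^{k/2}=C_k'\,c_{k-1}r_{k-1}^{-k}\,r_k^{k/4}\,|z|^{k/2}.$$
Choose $r_k$ so small that the right side is at most $|z|^{k/2}$. Then every derivative of $u$ is $O(|z|^m)$ at $0$ for every $m$. With $u(0)=0$, the map $u$ is smooth on $\C^n$ and flat at $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Take $u$ from Proposition \ref{ex}, and write $\kappa_j=\kappa_j(u)$. Let $V=|\db u|/|u|$ where $u\ne0$, and $V=0$ elsewhere. Then \eqref{eq} holds, and $V$ is supported in $\overline{B_1}$. For $i,j\in\mathbb Z$,
$$e^{2ni}\,|\{z\in\A_j:V>e^i\}|\le e^{2n(i-j)}\,\nu\{z\in\A_j:W_u>e^{i-j-1}\}\le Ce^{-|i-j|}\kappa_j .$$
Here we used Chebyshev's inequality with exponent $2n+1$ when $i\ge j$, and with exponent $2$ when $i<j$. Summing over $j$ and applying Young's inequality, we see that $(e^{2ni}|\{V>e^i\}|)_i\in\ell^s$ for every $s>2$. By \eqref{lor}, $V\in L^{2n,q}$ for every $q>4n$.

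Similarly, $\int_{\A_j}V^2dv\le e^{-(2n-2)j}\kappa_j$. Hence
$$\mu_V(r)\le C\sum_{j\ge i}e^{-(2n-2)(j-i)}\kappa_j\qquad\text{for }e^{-i-1}<r\le e^{-i}.$$
It follows that $\int_0^1\mu_V(r)^s\,dr/r<\infty$ for all $s>2$, as claimed after Theorem \ref{dini}.
\end{proof}

\begin{remark}
Our arguments leave two finer questions unanswered.

\medskip\noindent\textbf{1.} Can the potential in Theorem \ref{sharp} be chosen so that $|z|V$ is also bounded?

\medskip\noindent\textbf{2.} The example excludes every power larger than $2$ in \eqref{sq}. Can \eqref{sq} still be weakened by a logarithmic factor, for instance by replacing $\mu_V^2$ with $\mu_V^2/\log(e+1/\mu_V)$?
\end{remark}

\end{document}
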